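# Tensor-Network Unitaries on the Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one dimension, a tensor that contracts to a unitary on every ring is a quantum cellular automaton. We show that this fails in two dimensions as strongly as it can. Every tensor-network unitary with an open boundary is implemented, with a product ancilla, by a single tensor that is exactly unitary on every torus. For translation-invariant targets the ancilla can be the same at every site, with an error that vanishes on large square tori. Such a tensor can therefore turn a uniform product state into the GHZ state or the toric code, and it can decide graph isomorphism in one application.

## I. Introduction

A matrix product unitary is obtained by contracting copies of one tensor around a ring, under the requirement that the result be unitary for every length. This requirement says nothing about locality. Nevertheless, it forces the operator to be a *quantum cellular automaton* (QCA), that is, a unitary with a strict light cone [1], [2]. Such operators cannot create long-range correlations from a product state. Periodicity is essential here: with an open boundary, one tensor already describes the multi-controlled $Z$ gate [3].

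The two-dimensional analogue is a *projected entangled-pair unitary* (PEPU). Piroli and Cirac [4] identified QCA with the PEPUs that satisfy an extra condition, called simpleness. In one dimension this condition follows from unitarity, after blocking. As far as we know, it has remained open what unitarity alone implies in two dimensions. Does a tensor that is unitary on every torus preserve the phase of a product state? Does it have efficient circuits? Is it any weaker than a network with a boundary?

Two obstacles stand in the way of removing a boundary. First, the tensor knows neither an origin nor the size of the torus. Summing over all positions of a boundary multiplies the operator by the volume, and adds terms that contain several boundaries. Second, unitarity must hold on all inputs, including periodic ones on which no site can be singled out.

We answer the three questions in the negative. Our network elects *leaders* among the sites, as a function of an ancilla that it reads and leaves unchanged. The election has exactly one outcome on every input and every torus, which gives exact unitarity. On almost every input of a large square torus it returns a single leader. The network then cuts the torus open at that leader and applies the desired open-boundary unitary.

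### A. Contributions

(1) We prove that every open PEPU is implemented by a uniform one, exactly with a basis-state ancilla. If the target is translation invariant, it is also implemented with a uniform product ancilla, with error $2^{-\Omega(\sqrt{\log L})}$ on the $L\times L$ torus (Theorem V.2). The converse inclusion is immediate, so the two models have the same power.

(2) We obtain uniform PEPUs that create long-range order and topological order from uniform product states (Corollary VI.1).

(3) We show that uniform PEPUs do not all have polynomial-size circuits unless $\mathsf{SPP}\subseteq\mathsf{BQP/poly}$, and that it is undecidable whether a uniform PEPU is a QCA (Corollaries VI.4 and VI.5).

### B. Related Works

Besides [1], [2], [4], the closest work concerns one-dimensional unitaries with an open boundary. These were studied in [3], and [5] gives them polynomial-depth circuits under a rank assumption. Corollary VI.4 is an obstruction to extending that theorem to two dimensions, even without a boundary.

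The bare existence of a uniform PEPU that is not a QCA can be extracted from classical work. Kari's Snake-XOR automaton is bijective on periodic configurations without being reversible [6], [7], so its linear extension is an example. Its non-locality needs an input that already contains a large correctly tiled region. Our theorem applies to every open PEPU and to inputs with no such structure.

The usual translation-invariant representation of an open network has a bond dimension that grows with the system [8]. Gottesman and Irani [9] use tilings to draw a boundary on a torus for Hamiltonians, where its position may remain degenerate. Tilings also appear in the study of tensor networks in [10], [11]. The hardness of preparing general two-dimensional network states [12] comes from postselection, which exact unitarity does not allow.

The proof borrows several known ideas. The tiles of Section III are a variant of Robinson's [13], made deterministic in the spirit of Kari and Papasoglu [14]. Symmetric inputs obstruct leader election, as observed by Angluin [15], and random names are the standard remedy [16]. Lemma IV.3 is the usual argument behind the Besicovitch covering theorem for cubes. We prove all the versions that we use.

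### C. Outline

Section II defines the networks and a convenient language for them. Section III shows how to sum over packings of squares. Section IV presents the election. Section V contains the representation theorem, and Section VI its consequences. Proofs omitted from the text are in the Appendix.

## II. Networks and Amplitudes

### A. Uniform and open unitaries

A *torus* is $T=\mathbb Z^2/\Lambda$, where $\Lambda=L\mathbb Z\times M\mathbb Z$ and $L,M\ge1$. We identify configurations on $T$ with $\Lambda$-periodic configurations on $\mathbb Z^2$. Distances and disjointness always refer to the plane, with the norm $\|\cdot\|=\|\cdot\|_\infty$, unless stated otherwise. A *square* is a set $p+[0,n)^2\subseteq\mathbb Z^2$ with $n\ge1$.

We consider complex tensors with four bond indices, one input index and one output index, all with finite ranges.

**Definition II.1 (Uniform PEPU).** A tensor is a *uniform PEPU* when its contraction $U_T$ is unitary on every torus $T$. We write $U_L$ for the $L\times L$ torus. It is a *QCA* when there is an $r$ such that, for all $T$, conjugation by $U_T$ enlarges supports by distance at most $r$ in $T$.

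**Definition II.2 (Open PEPU).** An *open PEPU* is a family of unitaries $(W_n)_{n\ge1}$ obtained by contracting one tensor on the $n\times n$ square. The dangling bonds are closed with four fixed vectors, one for each side.

### B. Weightings

**Definition II.3 (Amplitudes).** A *weighting* over a finite alphabet $\Sigma$ consists of a finite hidden alphabet $\Gamma$, a radius $R\ge1$, and a complex function $\omega$ of patterns on $[-R,R]^2$. For a configuration $s\in\Sigma^K$, put
$$F(s)=\sum_{h\in\Gamma^K}\ \prod_{z\in K}\omega\bigl((s,h)|_{z+[-R,R]^2}\bigr).$$
When $K$ ranges over tori, $F$ is a *toric amplitude*. When $K$ ranges over squares, and sites outside $K$ carry a special blank symbol, $F$ is a *square amplitude*.

An operator is viewed as the function of its output and input configurations given by its matrix entries.

**Lemma II.4.** *Toric amplitudes are exactly the contractions of one tensor on all tori. Square amplitudes are exactly the contractions of one tensor on all squares with four fixed boundary vectors.* □

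We write $[P]$ for the indicator of a condition $P$. A *local rule* is a condition imposed on the window of some fixed radius around every site.

**Lemma II.5.**
1. *Both classes contain the indicators of local rules. Both are closed under products, conjugation, and summation over a component of the alphabet.*
2. *Square amplitudes are closed under linear combinations.*
3. *A toric amplitude, restricted to the $n\times n$ tori, is a square amplitude.* □

### C. Computing in a square

A predicate on configurations of squares is *tileable* when its indicator is a square amplitude. A map $\varphi$ between configurations of the same square is tileable when the predicate $s'=\varphi(s)$ is. By Lemma II.5, tileable maps compose.

A *sweep* computes the new symbol at each site from the nearby old symbols and from the new symbol at the neighbour in one fixed horizontal, vertical or diagonal direction. Its graph is a local rule, so it is tileable. Compositions of sweeps can mark the sides, the diagonals and the centre of a square. They can also count its side modulo a constant, copy a marked row to all rows, and broadcast the OR of a bit.

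**Lemma II.6.** *Let $f$ be a length-preserving function computed in linear time by a multitape Turing machine. Applying $f$ to the bottom row is tileable.* □

## III. Packing Squares on the Torus

In this section we place square amplitudes on a torus. The danger is that the interior of a square, repeated periodically, fills the whole torus and contributes an unwanted term. We exclude this with a labelling that is never periodic and is unique on each square.

### A. Ruler labellings

A label consists of parities $\pi\in\mathbb Z_2^2$, counters $a,b\in\mathbb Z_4$, types $\sigma,\tau\in\{1,3\}$, a kind in $\{X,V,H\}$ and a letter $e\in\{V,H\}$. At a given site, let $a^-$ be the counter $a$ of the west neighbour, $b^-$ the counter $b$ of the south neighbour, and $e^-$ the letter of the south-west neighbour. The rules are as follows.

- **(R1)** The parity $\pi_1$ alternates along rows and $\pi_2$ along columns. The values $\pi_1,\sigma$ are constant on columns and $\pi_2,\tau$ on rows. The kind is $X$, $V$, $H$ when $\pi$ is $(1,1)$, $(0,1)$, $(1,0)$ respectively.
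- **(R2)** At kind $X$, $a=a^-+1=\sigma$ and $b=b^-+1=\tau$. At kind $V$, $a=a^-+1$ is even and $b=b^-$. At kind $H$, $b=b^-+1$ is even and $a=a^-$.
- **(R3)** At kind $V$ with $a=2$, we have $b\equiv(\tau-1)/2 \pmod 2$. At kind $H$ with $b=2$, we have $a\equiv(\sigma-1)/2\pmod 2$.
- **(R4)** If $a^-$ and $b^-$ are both even, the kind is $X$ and $e=e^-$. Otherwise the kind is $e^-$ and $e\ne e^-$.

On a square we add boundary conventions. The south-west corner has $\pi=(1,1)$. We set $a^-=0$ on the left side and $b^-=0$ on the bottom side. We set $e^-=V$ on the bottom side and $e^-=H$ on the rest of the left side.

**Lemma III.1.** *Every square has exactly one ruler labelling. No torus has one.* □

### B. Sums over packings

A *packing* of $T$ is a $\Lambda$-invariant set $\mathcal B$ of pairwise disjoint squares of the plane. Each of its squares maps injectively to $T$.

**Proposition III.2 (Packing).** *Let $g$ be a square amplitude over $\Sigma$, and let $g_0:\Sigma\to\mathbb C$. Then*
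$$F(s)=\sum_{\text{packings }\mathcal B}\ \prod_{B\in\mathcal B/\Lambda}g(s|_B)\prod_{z\in T\text{ uncovered}}g_0(s(z))$$
*is a toric amplitude.* □

A *selector* is a tileable predicate that may also read the configuration within distance 1 of the square. Formally, each site carries a copy of its $3\times3$ neighbourhood, which is enforced by a local rule and then summed out.

**Corollary III.3 (Substitution).** *Let $P$ be a selector, and let $g,g_0$ be as above. There is a toric amplitude $F$ with the following property. Whenever the set $\mathcal S$ of squares selected by $P$ in $s$ is a packing,*
$$F(s)=\prod_{B\in\mathcal S/\Lambda}g(s|_B)\prod_{z\in T\text{ uncovered}}g_0(s(z)).$$

*Proof.* Let $\bar g(s|_B)=\prod_{z\in B}g_0(s(z))$. Apply Proposition III.2 to the square amplitude $[P]\,(g-\bar g)$. Only subsets of $\mathcal S/\Lambda$ contribute, and every subset occurs. The sum therefore factors, with a factor $(g-\bar g)+\bar g=g$ for each selected square. □

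**Remark III.4.** The network never has to certify that it has found all selected squares. The terms that miss one cancel.

## IV. Electing a Leader

### A. Candidates and territories

Fix an ordered set $\Theta$ of $2^{57}$ *tags*, and let $\Xi=\{0,1\}\times\Theta$. A configuration $x\in\Xi^T$ gives each site a bit and a tag.

**Definition IV.1 (Candidates).** A site $p\in\mathbb Z^2$ is a *candidate of rank* $m_p=m\ge1$ when the bit at $z$ is 1 for $\|z-p\|\le2m$ and 0 for $\|z-p\|=2m+1$. Its *block* is the ball of radius $2m$ around $p$. Its *name* is the word $u_p=\#\theta_1\cdots\theta_{m-1}$, where $\theta_i$ is the tag at $p+(i,0)$. Names are ordered by length, and then lexicographically.

Blocks are connected components of the set of ones. Hence distinct candidates have disjoint blocks, and
$$\|p-q\|>2m_p+2m_q.\tag{1}$$
Define
$$d_p=\min\{\|q-p\| : q\ne p\text{ is a candidate with }u_q\ge u_p\}.$$
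This is finite, since the translates of $p$ by $\Lambda$ have the same name. By (1), $d_p>4m_p$. The *territory* of $p$ is $\{z:\|z-p\|<d_p\}$. Every other candidate in it has a strictly smaller name.

**Definition IV.2 (Leaders).** A candidate is a *leader* when it lies in the territory of no other leader. We write $A(x)$ for the set of leaders.

Only finitely many names occur, so this defines $A(x)$ by descending induction on names. The set is $\Lambda$-invariant.

For $\epsilon\in\{\pm1\}^2$, the $\epsilon$-*quadrant* of $p$ is the square $\{p+(\epsilon_1i,\epsilon_2j):0\le i,j<d_p\}$. The four quadrants cover the territory.

**Lemma IV.3.** *For each $\epsilon$, the $\epsilon$-quadrants of the leaders form a packing.*

*Proof.* Suppose that $z$ lies in the $\epsilon$-quadrants of distinct leaders $p$ and $q$. Then $z-p$ and $z-q$ lie in the same closed quadrant of the plane, so
$$\|p-q\|\le\max(\|z-p\|,\|z-q\|)<\max(d_p,d_q).$$
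One leader is thus in the territory of the other, a contradiction. □

### B. The election as an amplitude

Territories may be arbitrarily large and may overlap. By Lemma IV.3, four layers nevertheless suffice to draw all of them. Each leader can then display its name throughout its territory, and each candidate can compare the displayed names with its own inside its block. This gives the following.

**Proposition IV.4 (Election).** *For $x\in\Xi^T$ and $\alpha\in\{0,1\}^T$, the function $[\alpha=\mathbf 1_{A(x)}]$ is a toric amplitude.* □

### C. A single leader

Let $G_L$ be the set of configurations of the $L\times L$ torus in which the candidates of greatest name form exactly one $\Lambda$-orbit. Let $\delta_L$ be the fraction of configurations outside $G_L$.

**Lemma IV.5.** *If $x\in G_L$, then $A(x)$ is that orbit. Moreover, $\delta_L\le2^{-\Omega(\sqrt{\log L})}$.* □

## V. Representation of Open Unitaries

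Given a set $A\subseteq\mathbb Z^2$, a *cell* of $A$ is a square $p+[0,n)^2$ such that the points of $A$ in the closed square $p+[0,n]^2$ are exactly its four corners. Being a cell is a selector.

**Lemma V.1.** *Distinct cells of $A$ are disjoint.*

*Proof.* Suppose that two distinct cells meet. Let $I_1\times I_2$ and $J_1\times J_2$ be the corresponding closed real squares, the first no larger than the second. Their interiors meet. For each $i$, some endpoint of $I_i$ lies in $J_i$, and if $I_i\neq J_i$, some endpoint lies in the interior of $J_i$. So a corner of the first square belongs to the second without being one of its corners. This contradicts the definition of a cell. □

Let $|+\rangle\in\mathbb C^\Xi$ be the normalized uniform superposition, and let $|\boldsymbol +\rangle=|+\rangle^{\otimes L^2}$.

**Theorem V.2 (Representation of open PEPUs).** *Let $(W_n)$ be an open PEPU with site space $\mathcal H$. There is a uniform PEPU $U$ with site space $\mathbb C^\Xi\otimes\mathcal H$ such that:*

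1. *For every $L\ge7$ there is a basis state $|x_L\rangle$ such that, for all $\psi$,*
$$U_L(|x_L\rangle\otimes\psi)=|x_L\rangle\otimes W_L\psi.$$
2. *If $W_L$ commutes with the translations of the $L\times L$ torus, then for every unit vector $\psi$,*
$$\bigl\|U_L(|\boldsymbol +\rangle\otimes\psi)-|\boldsymbol +\rangle\otimes W_L\psi\bigr\|_2\le2\sqrt{\delta_L}\le 2^{-\Omega(\sqrt{\log L})}.$$

*Conversely, if $U$ is a uniform PEPU, then $(U_n)$ is an open PEPU.*

*Proof.* Apply Corollary III.3 to the selector "is a cell of $\{\alpha=1\}$", with $g=\langle s'|W_n|s\rangle$ and $g_0=[s'=s]$. By Lemma V.1, its hypothesis holds for every $\alpha$. Multiply the resulting amplitude by $[x'=x]\,[\alpha=\mathbf 1_{A(x)}]$ and sum over $\alpha$. By Proposition IV.4 and Lemmas II.4 and II.5, we obtain one tensor whose contraction on every torus is
$$U_T=\sum_{x\in\Xi^T}|x\rangle\langle x|\otimes U^x,\qquad U^x=\bigotimes_{B}W_B .$$
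Here $B$ ranges over the cells of $A(x)$ modulo $\Lambda$, the operator $W_B$ is the appropriate $W_n$ placed on $B$, and the identity acts elsewhere. Each $U^x$ is a tensor product of unitaries on disjoint sets of sites. Hence $U_T$ is unitary.

If $x\in G_L$, then $A(x)=p+\Lambda$ for some $p$, by Lemma IV.5. The only cell modulo $\Lambda$ is $p+[0,L)^2$, so $U^x$ is $W_L$ translated by $p$.

For (1), let $x_L$ have bit 1 exactly on the $5\times5$ square centred at the origin, with constant tags. The origin is the only candidate modulo $\Lambda$, so $U^{x_L}=W_L$.

For (2), we have $U^x=W_L$ for all $x\in G_L$. The squared error is the average over $x$ of $\|(U^x-W_L)\psi\|_2^2$, which is at most $4\delta_L$.

The converse is Lemma II.5(3). □

**Remark V.3.** The construction is effective, and it sends integer tensors and boundary vectors to an integer tensor.

**Remark V.4.** Some restriction on the shape of the torus is unavoidable in (1) and (2). For fixed $M$, grouping each column into one site gives a matrix product unitary. By [1], [2], it has a horizontal light cone whose width depends on $M$ but not on $L$.

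## VI. Phases, Circuits and Decidability

### A. Changing the phase of a product state

**Corollary VI.1.** *Let $\phi_n$ be translation-invariant unit vectors on the $n\times n$ tori whose coefficients form a square amplitude. There are a uniform PEPU $U$ and a one-site state $v$ such that*
$$\bigl\|U_L\,v^{\otimes L^2}-|\boldsymbol +\rangle\otimes\phi_L\bigr\|_2\le2^{-\Omega(\sqrt{\log L})}.$$

*Proof.* Add a basis vector $|\bot\rangle$ to the site space, and put $w_n=|\bot\rangle^{\otimes n^2}-\phi_n$. Since $\|w_n\|_2^2=2$, the operator $W_n=1-w_nw_n^\dagger$ is a reflection, and it sends $|\bot\rangle^{\otimes n^2}$ to $\phi_n$. It commutes with translations, and it is a square amplitude by Lemma II.5. Apply Theorem V.2(2) with $v=|+\rangle\otimes|\bot\rangle$. □

**Example VI.2 (Long-range order).** Take the GHZ state $\phi_n=(|0\rangle^{\otimes n^2}+|1\rangle^{\otimes n^2})/\sqrt2$. In $U_Lv^{\otimes L^2}$, the connected correlation of $Z=|0\rangle\langle0|-|1\rangle\langle1|$ at two sites at distance $\lfloor L/2\rfloor$ tends to 1. A unitary with a light cone of width $o(L)$ would give correlation zero for large $L$. So $U_L$ cannot be approximated by such unitaries, even on this one uniform product state.

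**Example VI.3 (Topological order).** With two qubits per site, take
$$\phi_n=2^{-(n^2+1)/2}\sum_{h:\mathbb Z_n^2\to\mathbb Z_2}\ \bigotimes_z\bigl|h(z)+h(z+(1,0)),\ h(z)+h(z+(0,1))\bigr\rangle .$$
This is a ground state of the toric code [17]. Each basis vector that occurs does so exactly twice, so the norm is 1. The vector is $2^{-1/2}$ times a toric amplitude, hence a square amplitude. Corollary VI.1 therefore applies.

### B. Circuit complexity

A language $\mathcal L$ is in $\mathsf{SPP}$ [18] when some nondeterministic polynomial-time machine has, on each input $w$, a number of accepting paths minus rejecting paths equal to $[w\in\mathcal L]$. This class contains $\mathsf{UP}$ [18] and graph isomorphism [19].

**Corollary VI.4.** *For every $\mathcal L\in\mathsf{SPP}$, there is a uniform PEPU that decides $w\in\mathcal L$ exactly, in one application to a polynomial-time computable basis state on a torus of side $\mathrm{poly}(|w|)$. Hence, if every uniform PEPU has polynomial-size circuits with error $1/10$, ancillas allowed, then $\mathsf{SPP}\subseteq\mathsf{BQP/poly}$.*

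*Proof.* Let a polynomial $t$ with $t(k)\ge k$ bound the time of the machine for $\mathcal L$. Consider the following machine on rows of length $n$. It first checks deterministically that the row is a word $w$ followed by padding, with $n\ge t(|w|)$. If so, it runs the machine for $\mathcal L$. Otherwise it makes one accepting and one rejecting path. It takes time $O(n)$.

In the proof of Lemma II.6, the tableaux of a nondeterministic machine correspond bijectively to its paths. Give weight $-1$ to the rejecting ones. This yields a square amplitude $g$ with values in $\{0,1\}$, equal to $[w\in\mathcal L]$ on correctly padded rows.

Add one qubit per site, and let $N$ flip the qubit at the south-west corner. Then
$$W_n=1+\sum_s g(s)\,|s\rangle\langle s|\otimes(N-1)$$
is a permutation matrix and a square amplitude. Apply Theorem V.2(1). A circuit for $U_L$, followed by a measurement of that qubit, decides $\mathcal L$ with bounded error. □

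### C. Recognizing a light cone

**Corollary VI.5.** *Given an integer tensor that is promised to be a uniform PEPU, it is undecidable whether it is a QCA.*

*Proof.* Given a Turing machine, let $W_n$ be the identity unless $n\ge2$ and the machine halts on empty input within $n$ steps. In that case let $W_n$ be a controlled NOT from $(0,0)$ to $(\lfloor n/2\rfloor,0)$. This is an open PEPU by Lemma II.6. Construct $U$ as in Theorem V.2.

If the machine never halts, every $U_T$ is the identity. If it halts, Theorem V.2(1) shows that for large $L$, the conjugate of $Z$ at the target acts nontrivially at distance $\lfloor L/2\rfloor$. By Remark V.3, this is a reduction from the halting problem. □

## VII. Conclusions

The main result is Theorem V.2. On square tori and with product ancillas, uniform and open tensor-network unitaries have the same power, whereas in one dimension a light cone separates them. In particular, the simpleness condition of [4] does not follow from unitarity, and neither does the preservation of phases. Efficient implementability does not follow either, unless $\mathsf{SPP}\subseteq\mathsf{BQP/poly}$.

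We have not optimized the constants. The ancilla has 58 qubits per site, and the bond dimension is fixed but large. We do not know the best possible decay of the error in Theorem V.2(2).

## References

[1] J. I. Cirac, D. Pérez-García, N. Schuch, F. Verstraete, "Matrix product unitaries: structure, symmetries, and topological invariants," *J. Stat. Mech.*, 083105, 2017.

[2] M. B. Şahinoğlu, S. K. Shukla, F. Bi, X. Chen, "Matrix product representation of locality preserving unitaries," *Phys. Rev. B* 98, 245122, 2018.

[3] G. Styliaris, R. Trivedi, D. Pérez-García, J. I. Cirac, "Matrix-product unitaries: beyond quantum cellular automata," *Quantum* 9, 2025.

[4] L. Piroli, J. I. Cirac, "Quantum cellular automata, tensor networks, and area laws," *Phys. Rev. Lett.* 125, 190402, 2020.

[5] G. Styliaris, R. Trivedi, J. I. Cirac, "Quantum circuits for matrix-product unitaries," arXiv:2508.08160, 2025.

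[6] J. Kari, "Reversibility and surjectivity problems of cellular automata," *J. Comput. Syst. Sci.* 48, 149–182, 1994.

[7] J. Kari, "Theory of cellular automata: a survey," *Theoret. Comput. Sci.* 334, 3–33, 2005.

[8] D. Pérez-García, F. Verstraete, M. M. Wolf, J. I. Cirac, "Matrix product state representations," *Quantum Inf. Comput.* 7, 401–430, 2007.

[9] D. Gottesman, S. Irani, "The quantum and classical complexity of translationally invariant tiling and Hamiltonian problems," *FOCS*, 2009.

[10] G. Scarpa et al., "Projected entangled pair states: fundamental analytical and numerical limitations," *Phys. Rev. Lett.* 125, 210504, 2020.

[11] T. Carette, E. Moutot, "Aperiodicity in quantum Wang tilings," arXiv:2302.04503, 2023.

[12] N. Schuch, M. M. Wolf, F. Verstraete, J. I. Cirac, "Computational complexity of projected entangled pair states," *Phys. Rev. Lett.* 98, 140506, 2007.

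[13] R. M. Robinson, "Undecidability and nonperiodicity for tilings of the plane," *Invent. Math.* 12, 177–209, 1971.

[14] J. Kari, P. Papasoglu, "Deterministic aperiodic tile sets," *Geom. Funct. Anal.* 9, 353–369, 1999.

[15] D. Angluin, "Local and global properties in networks of processors," *STOC*, 1980.

[16] A. Itai, M. Rodeh, "Symmetry breaking in distributed networks," *Inf. Comput.* 88, 60–87, 1990.

[17] A. Yu. Kitaev, "Fault-tolerant quantum computation by anyons," *Ann. Phys.* 303, 2–30, 2003.

[18] S. Fenner, L. Fortnow, S. Kurtz, "Gap-definable counting classes," *J. Comput. Syst. Sci.* 48, 116–148, 1994.

[19] V. Arvind, P. P. Kurur, "Graph isomorphism is in SPP," *Inf. Comput.* 204, 835–852, 2006.

## Appendix

### A. Proofs related to Section II

**Proof of Lemma II.4.** A tensor gives a weighting whose hidden symbols are the four bond values. Neighbours must agree on their common bond, and a site next to a blank includes the entry of the boundary vector in its weight.

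Conversely, given a weighting, let each site choose a window whose centre is non-blank and carries the visible symbol of the site. Give this choice weight $\omega$. Let each bond carry the overlap of the two adjacent windows. On a torus, allow no blanks. On a square, let the vector closing a side be the sum of the bond values that are blank beyond that side.

Consider the entry for a site $z'$ in the window chosen at $z$. It is preserved along a monotone path from $z$ towards $z'$. It therefore equals the centre of the window at $z'$, or is blank if $z'$ is outside the square. So consistent choices of windows correspond bijectively to hidden configurations, with the same weights. On a torus this argument takes place in the periodic lift, so it holds for all $L,M\ge1$. □

**Proof of Lemma II.5.** For (1), use a weight with values in $\{0,1\}$, take products of hidden alphabets and weights, conjugate the weight, or declare the component hidden.

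For (2), take the disjoint union of the two hidden alphabets and require neighbours to use the same part. Put the corresponding coefficient at the south-west corner, which is recognized by its blank neighbours.

For (3), start from a tensor. Add a hidden component, constant on each row, holding the value of the bond that closes that row. Do the same for columns. □

**Proof of Lemma II.6.** Suppose that the machine halts within $Cn$ steps on rows of length $n$, after which it repeats a unique idle instruction. Represent each tape by two stacks. Lay each stack out on $C+1$ tracks of a row, running alternately rightwards and leftwards, with its top at the left side. We may assume that the input initially, and the output finally, occupies the first track of a designated stack.

Each row holds $C+1$ consecutive machine configurations and the $C$ instructions between them. Its last configuration is the first one of the next row. Each instruction is constant along the row and is checked at the left side against the state and the tops of the stacks. An instruction shifts each stack by at most one place, so its effect is a local rule.

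Valid tableaux thus correspond bijectively to computation paths. A deterministic machine has exactly one. A sweep copies its output to the bottom row. □

### B. Proofs related to Section III

**Proof of Lemma III.1.** Let $\nu$ be the 2-adic valuation, with $\nu(0)=\infty$. The *standard kind* of $(i,j)$ is $X$ if $\nu(i)=\nu(j)$, $V$ if $\nu(i)>\nu(j)$, and $H$ otherwise.

*Existence.* On $[1,n]^2$, take the standard kinds, $\pi=(i,j)\bmod2$, and, modulo 4,
$$a=\lfloor i/2^{\nu(j)}\rfloor,\quad b=\lfloor j/2^{\nu(i)}\rfloor,\quad\sigma=i/2^{\nu(i)},\quad\tau=j/2^{\nu(j)}.$$
The counter $a$ increases exactly when $\nu(i)\ge\nu(j)$, and it increases to an odd value exactly when equality holds. With the symmetric statement for $b$, this gives (R2), and (R1) is clear. At kind $V$, $a=2$ means $\nu(i)=\nu(j)+1$. Then $b=\lfloor j/2^{\nu(j)+1}\rfloor\equiv(\tau-1)/2\pmod 2$. This and its symmetric statement give (R3).

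The kind is $X$ exactly when $a^-$ and $b^-$ are both even. Consider a diagonal $i-j=c>0$, and put $k=\nu(c)$. Its kind is $X$, $V$ or $H$ according as $\nu(j)$ is less than, equal to or greater than $k$. So the kinds other than $X$ alternate along it, starting with $V$. For $c<0$ they alternate starting with $H$, and for $c=0$ all kinds are $X$. The letters $e$ can therefore be chosen to satisfy (R4).

*Uniqueness.* By induction on $i+j$, rules (R4) and (R2) determine the kind, $a$, $b$ and $e$. The sites $(i,i)$ have kind $X$, so they determine $\sigma$ and $\tau$. The corner determines $\pi$.

*Aperiodicity.* Take a labelling of the plane. We show that for every $k\ge0$, for a suitable origin, all sites with $\min(\nu(i),\nu(j))\le k$ have their standard kind. For $k=0$ this is (R1).

Assume the claim for $k$. On a row with $\nu(j)=k$, the counter $a$ increases exactly at the multiples of $2^k$, and it equals $\sigma$ at the odd multiples. Hence $\sigma$ alternates between 1 and 3 on the columns with $\nu(i)=k$. The same holds for $\tau$ on rows. Moving the origin by multiples of $2^{k+1}$ preserves the claim, so we may assume that $\sigma=1$ on column $2^k$ and $\tau=1$ on row $2^k$.

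Fix a column with $\nu(i)=k+1$ and a row $j_0=2^{k+1}u$. The sites $(i,j_0\pm2^k)$ have kind $V$, counter $a=2$, and type $\tau\equiv2u\pm1\pmod4$. By (R3), $b$ has the parity of $u-1$ at the lower site and of $u$ at the upper one. All sites between them except $(i,j_0)$ have kind $V$ by the claim, and leave $b$ unchanged. So $b$ increases at $(i,j_0)$, to the parity of $u$. By (R2), this site has kind $X$ if $u$ is odd and $H$ if $u$ is even, which is its standard kind. Exchanging rows and columns completes the induction.

Thus for every $k$, some row has its sites of kind $X$ spaced exactly $2^{k+1}$ apart. A horizontal period would be divisible by every power of 2, so there is none. □

**Proof of Proposition III.2.** We use four hidden layers.

*Pieces.* Each site is full or empty, and each edge is glued or not. Glued edges join full sites. If two perpendicular edges of a plaquette are glued, then all four are. A *piece* is a component of full sites under glued edges.

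Let $I$ and $J$ be the maximal glued horizontal and vertical intervals through a full site. The plaquette rule glues all edges of $I\times J$. A glued edge leaving $I\times J$ would propagate along that side and extend $I$ or $J$. Hence the piece is $I\times J$. By periodicity, each of $I$ and $J$ is finite or equal to $\mathbb Z$.

*Signs.* Each full site carries a sign in $\{-,0,+\}$, constant along the north-east diagonals of its piece. South-west and north-east corners have sign $0$. All other sites on a bottom or right side have sign $+$, and all other sites on a top or left side have sign $-$.

An infinite strip has no such labelling, since a diagonal joins its two sides. On a finite rectangle, the left and bottom sides determine the labelling. It satisfies the remaining conditions exactly when the rectangle is a square.

*Rulers.* Each piece carries a ruler labelling, with the boundary conventions on its sides. By Lemma III.1, this excludes the piece $\mathbb Z^2$ and leaves exactly one choice on each square.

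Empty sites carry a fixed dummy symbol in every further layer. The configurations of these three layers therefore correspond bijectively to packings.

*Weights.* Each full site carries a hidden symbol of the weighting for $g$. It receives the weight of its window, with the sites outside its own piece replaced by blanks. Since pieces are rectangles, this is a local function. Each empty site receives weight $g_0$. Summing over the last layer gives one factor $g(s|_B)$ for each orbit of squares. □

### C. Proofs related to Section IV

**Proof of Proposition IV.4.** We construct a product of toric amplitudes with values in $\{0,1\}$, depending on $x$, $\alpha$ and auxiliary components. We then show that for each $x$ exactly one assignment has value 1, and that it has $\alpha=\mathbf 1_{A(x)}$. Summing over the auxiliary components proves the proposition.

*Sheets.* There is one component, called a *sheet*, for each $\epsilon\in\{\pm1\}^2$. It draws a packing of squares and is empty elsewhere. The *apex* of a square in sheet $\epsilon$ is the corner from which it extends in direction $\epsilon$. Each site of a square carries:

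- flags saying on which sides of the square it lies;
- a letter in $\Theta\cup\{\#\}$, constant on columns;
- bits $\beta$ and $\gamma$, where $\gamma$ is the OR of $\beta$ over the square.

We require that the apex carry $\#$. We also require that the row of letters, read from left to right, be a factor of $uuu\cdots$ for some $u\in\#\Theta^*$, and contain at least two symbols $\#$. We call $u$ the *name of the square*.

These conditions are tileable, by sweeps and Lemma II.6. The flags determine the packing. So Proposition III.2, with $g_0$ the indicator of the empty symbol, shows that the indicator of a well-formed sheet is a toric amplitude.

*Verdicts.* Being a block of $x$ is a selector, and blocks are disjoint. Inside the block of a candidate $q$, we compute the following for each sheet and each site $z$ covered in that sheet with $\|z-q\|\le1$.

Read the letters in the row of $z$, in both directions, up to the sides of the sheet square or of the block. If two symbols $\#$ appear, read off the name $u$ that they delimit, and record whether $u<u_q$, $u=u_q$ or $u>u_q$. Otherwise record "$>$". These at most 36 *verdicts* are written at $q$, together with a mark saying that $q$ is a candidate. This component is empty at all other sites.

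This is a linear-time computation on the three central rows of the block, defined for arbitrary contents of the sheets. It is tileable, so by Corollary III.3 its graph over the whole torus is a toric amplitude.

On well-formed sheets, a verdict "$=$" is always correct. Moreover:

> $(*)$ A verdict of $q$ is correct whenever the sheet square has side at least $2m_q$.

Indeed, the block extends at least $2m_q-1$ sites on both sides of $z$, so at least $2m_q$ consecutive letters are read. If they contain fewer than two symbols $\#$, then the name of the square is longer than $m_q$.

*Local rules.* We impose the following.

- **(E1)** In each sheet, the apexes are exactly the sites with $\alpha=1$. Each such site $p$ is a candidate, and its four verdicts for $z=p$ are "$=$".
- **(E2)** In two sheets that differ only in $\epsilon_2$, the far ends of the horizontal sides through the apexes are the same sites. In two sheets that differ only in $\epsilon_1$, the same holds for the vertical sides.
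- **(E3)** A covered site $z$ of a sheet has $\beta=1$ exactly when there is a candidate $q$ with $\|z-q\|\le1$ that is not the apex of the square containing $z$, and whose verdict for this sheet and this $z$ is not "$>$".
- **(E4)** Every candidate has $\beta=0$ in each sheet that covers it. At every apex, at least one of the four bits $\gamma$ is 1.
- **(E5)** A candidate has $\alpha=0$ exactly when some sheet covers it by a square of which it is not the apex.

All of these can be read from the flags, marks and verdicts in a bounded window.

*Uniqueness.* Consider an assignment with value 1, and a site $p$ with $\alpha(p)=1$. By (E1), $p$ is a candidate and the apex of four squares named $u_p$. These have equal sides. Otherwise, (E2) would put the far end of a side strictly inside the corresponding side of a larger square, contradicting disjointness within that sheet. Their union is therefore a ball of some radius $r$ around $p$.

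Let $q\ne p$ be a candidate within distance 1 of this ball. By (1), $r+1\ge\|q-p\|>2m_q$. So by $(*)$, the verdicts of $q$ about these squares are correct. Rules (E3) and (E4) now say two things. Every candidate other than $p$ in the ball has a smaller name than $p$. Some candidate $q\ne p$ with $u_q\ge u_p$ lies within distance $r+1$ of $p$. Hence $r=d_p-1$, and the ball is the territory of $p$.

Rule (E5) is then the recursion of Definition IV.2, so $\alpha=\mathbf 1_{A(x)}$. This determines the squares and their letters, then the verdicts, and finally $\beta$ and $\gamma$.

*Existence.* Set $\alpha=\mathbf 1_{A(x)}$. In sheet $\epsilon$, draw the $\epsilon$-quadrant of each leader $p$, with name $u_p$ and with $\#$ at the apex. These squares form a packing by Lemma IV.3. Their side is $d_p>4m_p$, so each row contains two symbols $\#$. Compute the verdicts, then $\beta$ by (E3), then $\gamma$.

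By $(*)$ and (1), all verdicts are correct. Rules (E1) and (E2) hold by construction, (E4) holds by the definition of $d_p$, and (E5) holds by Definition IV.2. □

**Proof of Lemma IV.5.** Let $x\in G_L$, and let $p$ have the greatest name. No other territory contains $p$, so $p$ and its translates are leaders, with $d_p=L$. Every site is within distance $L/2$ of one of them. Hence there are no other leaders.

Now choose $x$ uniformly, with $L$ large. Let $\mu$ be the largest integer with $2^{(4\mu+4)^2}\le L^2$. Then $\mu$ is of order $\sqrt{\log L}$, and $L^2<2^{(4\mu+8)^2}$.

The torus contains at least $L^2/(4(4\mu+3)^2)$ disjoint windows of side $4\mu+3$. Independently, the centre of each is a candidate of rank $\mu$ with probability $2^{-(4\mu+3)^2}$. So the probability that there is no candidate of rank at least $\mu$ is at most
$$\exp\bigl(-2^{8\mu+5}/(4\mu+3)^2\bigr).$$

Let $N$ be the number of orbits of candidates of rank at least $\mu$. A block of rank $m$ is disjoint from its translates, so it fixes $(4m+1)^2$ distinct bits of the torus. Therefore
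$$\mathbb E N\le L^2\sum_{m\ge\mu}2^{-(4m+1)^2}\le2\cdot2^{(4\mu+8)^2-(4\mu+1)^2}=2^{56\mu+64}.$$

Condition on the bits, and suppose that the greatest rank is $m\ge\mu$. The names of the at most $N$ orbits of that rank are independent and uniform among $2^{57(m-1)}$ words. Each equals the maximum of the others with probability at most $2^{-57(\mu-1)}$. A union bound, averaged over the bits, gives
$$\delta_L\le\exp\bigl(-2^{8\mu+5}/(4\mu+3)^2\bigr)+2^{121-\mu}=2^{-\Omega(\sqrt{\log L})}.\qquad\square$$
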